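\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hb}{\underline{\mathcal{H}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lb}{{\underline{L}}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\tF}{\tilde F}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
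\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exterior decay for massive Maxwell-Klein-Gordon equations\\ via spacelike cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klainerman, Wang and Yang on global existence and decay outside a light cone for the massive Maxwell-Klein-Gordon system, with small exterior data and arbitrary charge. We foliate the exterior by the spacelike cones $t/r=\mathrm{const}$, use one multiplier for each field, and measure tensors in the rest frame of the foliation. Decay then follows from Sobolev inequalities on a fixed cylinder, and the nonlinear analysis reduces to one pointwise inequality and one use of Gronwall's lemma. The data norm in the original statement lacks a lower order term, without which the stated estimates are false. We add this term and show that the conclusions of the theorem force it.
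\end{abstract}

\section{Introduction}

This paper is about the decay of a massive charged scalar field outside a light cone in $\R^{3+1}$, with metric $m=\mathrm{diag}(-1,1,1,1)$. A real $1$-form $A$ determines the covariant derivative $D=\nabla+iA$ and the curvature $F=dA$, which are related by $[D_\mu,D_\nu]=iF_{\mu\nu}$. The massive Maxwell-Klein-Gordon equations couple $A$ to a complex function $\phi$:
\begin{equation}\label{mMKG}\tag{mMKG}
\nabla^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad \Box_A\phi:=D^\mu D_\mu\phi=\phi .
\end{equation}
At $t=0$ one prescribes $\phi=\phi_0$, $D_0\phi=\phi_1$, $F_{0i}=E_i$ and ${}^*F_{0i}=H_i$. We call the data admissible if
\[
\dv E=\Im(\phi_0\overline{\phi_1}),\qquad \dv H=0,
\]
and if, in some gauge, $A_i,\phi_0\in H^3_{loc}$ and $E,\phi_1\in H^2_{loc}$. The charge
\[
q_0=\frac1{4\pi}\int_{\R^3}\Im(\phi_0\overline{\phi_1})\,dx
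\]
gives $F$ a Coulomb tail, which has to be subtracted before weighted norms are taken.

\medskip

Global regularity, without decay, goes back to Eardley-Moncrief \cite{EM}. For the massless system, decay with nonzero charge was proved by Lindblad-Sterbenz \cite{LS} for small data, with a simpler argument in \cite{BMS}, and by Yang \cite{Y} and Yang-Yu \cite{YY} for large data. With a mass, the scaling vector field is no longer a symmetry. Inside a light cone one can use instead Klainerman's hyperboloidal method \cite{K85}, as Psarelli \cite{P} did for \eqref{mMKG} with a compactly supported scalar field.

The exterior of the cone was treated by Klainerman-Wang-Yang \cite{KWY}. Fang-Wang-Yang \cite{FWY} extended their argument to large Maxwell fields and joined it to an interior analysis, and Chen \cite{C} used these results to derive asymptotics. The proof in \cite{KWY} works with the double null foliation. It needs two multipliers for each field, three families of bootstrap assumptions, and weighted Sobolev inequalities on null cones. Its error terms are expanded in a null frame and matched one by one with the flux that controls them, and a large charge is absorbed by an induction over the commuting vector fields. Our aim is to show that with a different foliation these steps are not needed.

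\subsection{Main results}

Let $r=|x|$, $\om=x/r$, $u=\frac{t-r}2$, $v=\frac{t+r}2$ and $u_+=1+|u|$. Fix $R\ge1$. The exterior region is $\{t\ge0,\ r\ge t+R\}$. Let $L=\pa_t+\pa_r$, $\Lb=\pa_t-\pa_r$, let $e_1,e_2$ be an orthonormal frame on the spheres of constant $(t,r)$, and let $\sD f=(D_{e_1}f,D_{e_2}f)$. The null components of a $2$-form $G$ are
\[
\alpha_B=G(L,e_B),\qquad \ab_B=G(\Lb,e_B),\qquad \rho=\tfrac12G(\Lb,L),\qquad \sigma=G(e_1,e_2).
\]
For $v_1>-u_1\ge R/2$, the region $\cD_{u_1}^{v_1}=\{t\ge0,\ u\le u_1,\ v\le v_1\}$ has an outgoing null boundary $\cH_{u_1}^{v_1}$ and an incoming one $\Hb_{v_1}^{u_1}$. Unless a measure is displayed, these three sets carry $dxdt$, $r^2dvd\om$ and $r^2dud\om$. The energy fluxes of a scalar $f$ and a $2$-form $G$ are
\begin{align*}
E[f,G](\cH)&=\int_{\cH}|D_Lf|^2+|\sD f|^2+|f|^2+\rho^2+\sigma^2+|\alpha|^2,\\
E[f,G](\Hb)&=\int_{\Hb}|D_\Lb f|^2+|\sD f|^2+|f|^2+\rho^2+\sigma^2+|\ab|^2 .
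\end{align*}
We commute with the Poincar\'e generators
\[
\Gamma=\{\pa_\mu,\quad \Omega_{ij}=x_i\pa_j-x_j\pa_i,\quad \Omega_{0i}=t\pa_i+x_i\pa_t\}.
\]
For a word $I=Z_1\cdots Z_k$ in $\Gamma$, of length $|I|=k\ge0$, put $D_I=D_{Z_1}\cdots D_{Z_k}$ and $\Lie_I=\Lie_{Z_1}\cdots\Lie_{Z_k}$. The signature $\zeta(I)$ is minus the number of translations in $I$.

The chargeless part of $F$ is $\tF=F-q_0r^{-2}dt\wedge dr$, with electric field $\tilde E=E-q_0r^{-2}\om$ at $t=0$. Fix $1<\ga<2$; this is the $\ga_0$ of \cite{KWY}. Writing $\bar D,\bar\nabla$ for spatial derivatives, we measure the data by $\E=\E_{2,\ga}+\M$, where
\begin{align*}
\E_{2,\ga}&=\sum_{l\le2}\int_{r\ge R}(1+r)^{\ga+2l}\big(|\bar D^{l+1}\phi_0|^2+|\bar D^l\phi_1|^2+|\bar D^l\phi_0|^2+|\bar\nabla^l\tilde E|^2+|\bar\nabla^lH|^2\big)dx,\\
\M&=\sup_{\la\ge R}\ \la^{\ga+4}\int_{r\ge\la}\big(|\phi_0|^2+|\bar D\phi_0|^2+|\phi_1|^2\big)dx .
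\end{align*}
Constants implied by $\les$ and $\approx$ depend only on $\ga$ and $|q_0|$, and on $\ep$ in estimates where $\ep$ appears.

\begin{thm}[Main theorem]\label{main}
There is $\ep_0>0$, depending only on $\ga$ and $|q_0|$, such that for admissible data with $\E<\ep_0$ the local solution of \eqref{mMKG}, which is unique up to gauge, extends to the whole exterior region. It has the following properties.
\begin{itemize}
\item[(1)] For every $\ep>0$,
\begin{gather*}
r^2|\sD\phi|^2+u_+^2|D_\Lb\phi|^2+r^2|D_L\phi|^2\les\E r^{-\frac52+\ep}u_+^{\frac12-\ga},\qquad |\phi|^2\les\E r^{-3}u_+^{-\ga},\\
|\alpha[F]|^2\les\E r^{-3-\ga},\qquad |\rho[\tF]|^2+|\sigma[F]|^2\les\E r^{-2-\ga}u_+^{-1},\qquad |\ab[F]|^2\les\E r^{-2}u_+^{-1-\ga}.
\end{gather*}
\item[(2)] For all $v_1>-u_1\ge R/2$ and $|I|\le2$, with $\cH=\cH_{u_1}^{v_1}$, $\Hb=\Hb_{v_1}^{u_1}$ and $\cD=\cD_{u_1}^{v_1}$,
\begin{gather*}
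E[D_I\phi,\Lie_I\tF](\cH)+E[D_I\phi,\Lie_I\tF](\Hb)\les\E\,(u_1)_+^{-\ga+2\zeta(I)},\\
\int_{\cH}r|D_LD_I\phi|^2+\int_{\Hb}r\big(|\sD D_I\phi|^2+|D_I\phi|^2\big)\les\E\,(u_1)_+^{1-\ga+2\zeta(I)},\\
\int_{\cH}r^\ga|\alpha[\Lie_I\tF]|^2+\iint_{\cD}r^{\ga-1}|(\alpha,\rho,\sigma)[\Lie_I\tF]|^2+\int_{\Hb}r^\ga|(\rho,\sigma)[\Lie_I\tF]|^2\les\E\,(u_1)_+^{2\zeta(I)}.
\end{gather*}
\end{itemize}
\end{thm}

These are all the conclusions of \cite[Theorem 1]{KWY}, with a better rate for $\alpha$ and with $\ep_0$ independent of $\ep$. There is one change in the hypothesis: the statement in \cite{KWY} (we refer to the arXiv version) has $\E_{2,\ga}$ in place of $\E$. The next two remarks show that this change is unavoidable and loses nothing. They are not used in the proof.

\begin{remark}[The statement is false without $\M$]
Take a real function $0\ne\chi\in C_c^\infty(\{1<r<2\})$, a small $a>0$, a large $\la$, and
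\[
A=0,\qquad \phi_0=0,\qquad \phi_1=a\la^{-\frac{3+\ga}2}\chi(x/\la).
\]
The solution of $\Box\phi=\phi$ with these data is real, so it solves \eqref{mMKG} with $F=0$ and $q_0=0$. We have $\E_{2,\ga}\approx a^2$ uniformly in $\la$. At $t=0$ the maximum of $r^2|D_L\phi|^2$ is comparable to $a^2\la^{-1-\ga}$, whereas (1) with $\E_{2,\ga}$ would bound it by a multiple of $a^2\la^{-2-\ga+\ep}$. This fails as $\la\to\infty$ if $\ep<1$. Part (2) fails too, since the energy of $\pa_t\phi$ is $\gtrsim a^2\la^{-\ga}$ and not $O(a^2\la^{-\ga-2})$. The reason is that a time derivative of a massive field gains no decay in $r$.
\end{remark}

\begin{remark}[The conclusions control $\M$]
Suppose that a solution satisfies the estimates of \cite{KWY}, or those above, with the data norm replaced by a number $B\le1$. Then $\M\les B$. Indeed, let $\cD$ be the region $\cD_{u_1}^{v_1}$ with base $\{\la\le r\le2\la\}$. Since $\phi=m^{\mu\nu}D_\mu D_\nu\phi$, the first line of (2) with $\zeta(I)=-2$ shows that the flux of $\phi$ itself through each level set of $u$ or $v$ in $\cD$ is $\les B\la^{-\ga-4}$. Also $|F|\les\la^{-2}$ in $\cD$ by (1), so $\iint_\cD|F||\phi||D\phi|\les B\la^{-\ga-5}$. The energy identity for the multiplier $\pa_t$ now bounds the energy of $\phi$ on the base by a multiple of $B\la^{-\ga-4}$, and we sum over dyadic $\la$.

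Hence $\E\approx\E_{2,\ga}$ on any class of small data for which the original statement holds, and on such a class Theorem \ref{main} gives that statement. The bound $\M\les\E_{2,\ga}$ is used tacitly in \cite{KWY} when the initial energy of $D_I\phi$ is estimated.
\end{remark}

The proof runs as follows. Write $t=e^y\sinh s$, $r=e^y\cosh s$ and regard $s$ as time. The slices are spacelike cones, and $\pa_s=r\pa_t+t\pa_r$ is the radial boost. In the linear Klein-Gordon equation for $r\phi$, only the coefficient of the spherical Laplacian depends on $s$, and it decreases. So the $\pa_s$-energy is monotone, and the mass produces no bulk term. The derivatives tangent to a slice are combinations of the fields in $\Gamma$, so decay follows from Sobolev inequalities on $[0,1]\times\Sp$. Because the slices are spacelike, one energy density $N^2$ controls every component of every commuted field. When tensors are measured in the rest frame of the slices, the Cauchy-Schwarz inequality alone captures the null structure, and all error terms are bounded pointwise by $Cr^{-\delta}N^2$. Since $r\ge e^s$, Gronwall's lemma closes the argument however large $C$ is, and hence for any charge.

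Several ingredients come from earlier work. The scheme is an exterior counterpart of \cite{K85}. The time function $t/r$ was used for linear massless fields near spatial infinity by Friedrich \cite{F}; see \cite{V} for the Maxwell field. Wei-Yang \cite{WY} used the boost as an exterior multiplier in one space dimension. Our Maxwell multiplier adds the field $r^\ga L$ of Dafermos-Rodnianski \cite{DR}, also used in \cite{KWY}, to a weighted $\pa_t$ as in \cite{K93,LS}. Rest frame norms appear on the interior hyperboloids in \cite{FWY}. The commutator identities are those of \cite{Y,KWY}. From \cite{KWY} we also take the signature, the use of boosts to control $rD_L$, and the interpolation on spheres in Lemma \ref{sob}(2). All of this is proved below. We quote only Sobolev inequalities and the local theory of symmetric hyperbolic systems.

\section{Preliminaries and energy identities}

Fields are smooth in this section. In the exterior region put
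\[
t=\tau\sinh s,\qquad r=\tau\cosh s,\qquad \tau=e^y,\qquad w=r-t=2|u|=e^{y-s},\qquad 2v=e^{y+s}.
\]
The region becomes $\{s\ge0,\ y\ge s+\log R\}$, and there
\begin{equation}\label{weights}
1\le w\le\tau\le r,\qquad w\approx u_+,\qquad r\approx v,\qquad \tau^2\approx rw,\qquad e^s\approx r/\tau .
\end{equation}
The metric is $m=\tau^2(-ds^2+dy^2)+r^2d\om^2$, the volume element is $\tau^2r^2dsdyd\om$, and
\begin{equation}\label{KS}
K:=\pa_s=vL+|u|\Lb=\om^i\Omega_{0i},\qquad S:=\pa_y=vL-|u|\Lb=K-w\Lb .
\end{equation}
On a slice of constant $s$, each of $w,\tau,r$ is a constant multiple of $e^y$. Thus a product of powers of these weights is only multiplied by a constant when differentiated in $y$.

Let $|\cdot|$ be the Euclidean norm of the Cartesian components of a tensor. Let $|\cdot|_*$ be the Euclidean norm of its components in the orthonormal frame $\{K/\tau,S/\tau,e_1,e_2\}$. \emph{Any $m$-contraction of two tensors is bounded by the product of their $*$-norms.} Up to constants, $|\cdot|_*$ can be computed in the frame $\{e^sL,e^{-s}\Lb,e_1,e_2\}$. Hence $|\cdot|_*\les\frac r\tau|\cdot|$ for vectors and $2$-forms, and
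\begin{equation}\label{Gstar}
\tau^2|G|_*^2\approx r^2|\alpha|^2+rw(\rho^2+\sigma^2)+w^2|\ab|^2 .
\end{equation}
For a complex scalar $f$ and a real form $G$ we set
\[
|f|_k=\sum_{|I|\le k}w^{-\zeta(I)}|D_If|,\qquad |f|_k'=\sum_{|I|\le k}w^{-\zeta(I)}|DD_If|_*,\qquad |G|_k=\sum_{|I|\le k}w^{-\zeta(I)}|\Lie_IG|_* .
\]

\begin{lem}\label{vf}
For $Z\in\Gamma$ and any scalar $f$,
\begin{gather}
w^{-\zeta(Z)}|Z|_*\les r,\qquad w^{-\zeta(Z)}|\nabla Z|_*\les r/\tau,\qquad |F-\tF|_1\les(\tau r)^{-1},\label{Zsize}\\
\tau|Df|_*\les r|D_Lf|+w|D_\Lb f|+r|\sD f|\les|f|_1 .\label{gain}
\end{gather}
\end{lem}
\begin{proof}
We have $w|\pa_\mu|_*\les wr/\tau\le r$ and $|\Omega_{ij}|_*\le r$. The boost $\Omega_{0i}=\om_iK+t(\pa_i-\om_i\pa_r)$ has $*$-norm at most $\tau+t$. The tensor $\nabla Z$ is a constant $2$-form, which vanishes for translations. For $|I|\le1$ we have $|\Lie_I(r^{-2}dt\wedge dr)|\les r^{\zeta(I)-2}$. This proves \eqref{Zsize}. The first inequality in \eqref{gain} follows from \eqref{weights}. For the second, use $\Lb=\pa_t-\om^i\pa_i$, $vL=\om^i\Omega_{0i}-|u|\Lb$ and $r^2|\sD f|^2=\sum_{i<j}|D_{\Omega_{ij}}f|^2$.
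\end{proof}

\subsection{Sobolev inequalities}

\begin{lem}\label{sob}
Let $\cU$ be the cylinder $[0,1]_y\times\Sp$ or a set $\{x\in\R^3:|x|\ge\la\}$ with $\la\ge1$. Write $\pa$ for its gradient and $\|\cdot\|$ for its $L^2$ norm. Let $g_0,g_1,g_2\ge0$ satisfy $g_k+|\pa g_k|\les g_{k+1}$ for $k=0,1$.
\begin{itemize}
\item[(1)] We have $\sup g_0\les\|g_2\|$.
\item[(2)] On the cylinder, if $1\le a\le b$ and $\|g_2\|+a^{-1}\|\pa_yg_2\|+b^{-1}\|\pa g_2\|\le M$, then $\sup g_1^2\les ab^\ep M^2$ for every $\ep>0$.
\end{itemize}
\end{lem}
\begin{proof}
These domains satisfy a uniform cone condition. The embeddings $W^{1,6}\subset L^\infty$ and $H^1\subset L^6$ give $\sup g_0\les\|g_1\|_{L^6}\les\|g_2\|$.

For (2) we may assume $\ep\le2$. For each $y$, the fundamental theorem of calculus and the trace inequality $H^1(\cU)\to L^4(\Sp)$ give
\[
\|g_2(y)\|_{L^2(\Sp)}^2\le\|g_2\|^2+2\|g_2\|\|\pa_yg_2\|\les aM^2,\qquad \|g_2(y)\|_{L^4(\Sp)}^2\les b^2M^2 .
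\]
Let $\frac1p=\frac12-\frac\ep8$. By H\"older's inequality, $\|g_1(y)\|^2_{W^{1,p}(\Sp)}\les\|g_2(y)\|^2_{L^p(\Sp)}\les ab^\ep M^2$. Since $p>2$, $W^{1,p}(\Sp)\subset L^\infty$.
\end{proof}

\subsection{Energy identities}

Let $f$ be a scalar and let $G$ be a closed $2$-form, with current $j_\mu=\nabla^\nu G_{\mu\nu}$. Define $N[\cdot]\ge0$ and $\Err[\cdot]$ by
\begin{align*}
N[f]^2&=\tau^2r^2\big(|Df|_*^2+|f|^2\big),& \Err[f]&=\tau^2r|(\Box_A-1)f|+\tau|F|_*N[f],\\
N[G]^2&=r^2\big(r^{\ga+1}|\alpha|^2+r^\ga w(\rho^2+\sigma^2)+w^{\ga+1}|\ab|^2\big),& \Err[G]&=\tau^2r^\ga|j|_* .
\end{align*}
By \eqref{Gstar},
\begin{equation}\label{W}
W|G|_*\les N[G],\qquad\text{where}\quad W:=\tau rw^{\frac{\ga-1}2}\ge\tau r,\qquad W^2\approx r^3w^\ga .
\end{equation}
Consider $\cD=\cD_{u_1}^{v_1}\cap\{s\le s_1\}$. Denote its base by $\Sigma$, its top (possibly empty) by $\cC$, and its null sides by $\cH$ and $\Hb$. Set
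\begin{align*}
\Fl[f]&=\int_\cH\big(r|D_Lf|^2+w|\sD f|^2+w|f|^2\big)+\int_{\Hb}\big(w|D_\Lb f|^2+r|\sD f|^2+r|f|^2\big),\\
\Fl[G]&=\int_\cH\big(r^\ga|\alpha|^2+w^\ga|(\rho,\sigma)|^2\big)+\int_{\Hb}\big(w^\ga|\ab|^2+r^\ga|(\rho,\sigma)|^2\big)+\iint_\cD r^{\ga-1}|(\alpha,\rho,\sigma)|^2 .
\end{align*}

\begin{lem}\label{energy}
For $\Psi=f$ and for $\Psi=G$,
\[
\int_\cC N[\Psi]^2dyd\om+\Fl[\Psi]\les\int_\Sigma N[\Psi]^2dyd\om+\iint_\cD\Err[\Psi]\,N[\Psi]\,dsdyd\om .
\]
\end{lem}
\begin{proof}
In each case we find $\be\approx N[\Psi]^2$, $\bp$ and $\bk\ge0$ such that, up to a divergence on $\Sp$,
\begin{equation}\label{cons}
\pa_s\be-\pa_y\bp+\bk=O\big(\Err[\Psi]N[\Psi]\big).
\end{equation}
The sides $\cH$ and $\Hb$ are level sets of $y-s$ and $y+s$. So the integral of the left side of \eqref{cons} over $\cD$ equals
\[
\int_\cC\be\,dyd\om-\int_\Sigma\be\,dyd\om+\int_\cH(\be+\bp)\frac{dv}{2v}d\om+\int_{\Hb}(\be-\bp)\frac{du}{2|u|}d\om+\iint_\cD\bk\,dsdyd\om .
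\]
It then remains to check that the last three terms control $\Fl[\Psi]$.

\emph{The scalar field.} Let $\psi=rf$, $h=(\Box_A-1)f$ and $c=\tau/r=1/\cosh s$. Let $D_\om=r\sD$ be the covariant gradient on the unit sphere. Since $r\Box_Af=(-D_t^2+D_r^2+r^{-2}D_\om\cdot D_\om)\psi$,
\[
D_s^2\psi-D_y^2\psi-c^2D_\om\cdot D_\om\psi+\tau^2\psi=-\tau^2rh .
\]
Multiply by $2\overline{D_s\psi}$ and take real parts. This gives the left side of \eqref{cons} with
\[
\be=|D_s\psi|^2+|D_y\psi|^2+c^2|D_\om\psi|^2+\tau^2|\psi|^2,\qquad \bp=2\Re(D_y\psi\overline{D_s\psi}),\qquad \bk=-\pa_s(c^2)|D_\om\psi|^2\ge0 .
\]
The right side, including the terms from commuting $D_s$ with $D_y$ and $D_\om$, is
\[
-2\tau^2r\Re(h\overline{D_s\psi})+2\tau^2F_{\mu\nu}K^\nu\Im(\psi\overline{D^\mu\psi}).
\]
We have $D\psi=r(Df+fr^{-1}dr)$ and $|r^{-1}dr|_*\les1$. Hence $\be=\tau^2(|D\psi|_*^2+|\psi|^2)\approx N[f]^2$. As $|K|_*=\tau$, we obtain \eqref{cons}. Finally, by \eqref{KS} and $\tau^2=4|u|v$,
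\[
\frac{\be+\bp}{2v}=2v|D_L\psi|^2+w\big(|\sD\psi|^2+|\psi|^2\big),\qquad \frac{\be-\bp}{2|u|}=w|D_\Lb\psi|^2+2v\big(|\sD\psi|^2+|\psi|^2\big).
\]
These control $\Fl[f]$, because $rD_Lf=D_L\psi-\psi/r$ and $rD_\Lb f=D_\Lb\psi+\psi/r$.

\emph{The Maxwell field.} The tensor $T_{\mu\nu}=G_{\mu\beta}G_\nu{}^\beta-\frac14m_{\mu\nu}G_{\beta\eta}G^{\beta\eta}$ satisfies $\nabla^\mu T_{\mu\nu}=-G_{\nu\beta}j^\beta$ and
\[
T(L,L)=|\alpha|^2,\qquad T(\Lb,\Lb)=|\ab|^2,\qquad T(L,\Lb)=T(e_1,e_1)+T(e_2,e_2)=\rho^2+\sigma^2 .
\]
Take $X=r^\ga L+w^\ga\pa_t$. We have $\nabla_LL=\nabla_\Lb L=0$ and $\nabla_{e_B}L=e_B/r$, and the gradient of $w$ is $L$. Therefore
\[
T^{\mu\nu}\nabla_\mu X_\nu=\tfrac12r^{\ga-1}\big(\ga|\alpha|^2+(2-\ga)(\rho^2+\sigma^2)\big)+\ga w^{\ga-1}T(L,\pa_t)\gtrsim r^{\ga-1}|(\alpha,\rho,\sigma)|^2 .
\]
Writing $\nabla^\mu(T_{\mu\nu}X^\nu)$ in the coordinates $(s,y,\om)$ gives the left side of \eqref{cons} with
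\[
\be=r^2T(X,K),\qquad \bp=r^2T(X,S),\qquad \bk=\tau^2r^2T^{\mu\nu}\nabla_\mu X_\nu ,
\]
and the right side $\tau^2r^2G_{\nu\beta}X^\nu j^\beta$. Since $|X|_*\les r^\ga e^{-s}+w^\ga e^s\les\tau r^{\ga-1}$, this is $O(\Err[G]N[G])$ by \eqref{W}. Finally,
\begin{align*}
\frac{\be+\bp}{2v}&=r^2T(X,L)\approx r^2\big(r^\ga|\alpha|^2+w^\ga|(\rho,\sigma)|^2\big),\\
\frac{\be-\bp}{2|u|}&=r^2T(X,\Lb)\approx r^2\big(w^\ga|\ab|^2+r^\ga|(\rho,\sigma)|^2\big).
\end{align*}
This gives the control of $\Fl[G]$. It also gives $\be\approx N[G]^2$, because $rw^\ga\le r^\ga w$.
\end{proof}

\subsection{Commutators}

Let $(A,\phi)$ solve \eqref{mMKG}. The Coulomb field is closed and divergence free, and the fields in $\Gamma$ are Killing. So $\Lie_I\tF$ is closed and has current $\Lie_IJ$. The sources in the commuted equations obey the following bounds.

\begin{lem}\label{comm}
For a solution of \eqref{mMKG},
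\begin{align}
|J|_2&\les|\phi||\phi|_2'+\tau^{-1}|\phi|_1|\phi|_2+r|F|_0|\phi||\phi|_1+r|F|_1|\phi|^2,\label{Jest}\\
\sum_{|I|\le2}w^{-\zeta(I)}|(\Box_A-1)D_I\phi|&\les\frac r\tau\big(|F|_0|\phi|_2+|F|_1|\phi|_1\big)+r|J|_1|\phi|_1+r^2|F|_0^2|\phi| .\label{hest}
\end{align}
\end{lem}
\begin{proof}
For $Y,Z\in\Gamma$ let $(b_Z)_\mu=F_{\mu\nu}Z^\nu$ and $c_Z=\nabla^\mu(b_Z)_\mu=F_{\mu\nu}\nabla^\mu Z^\nu-J(Z)$. Since $\Lie_Y$ commutes with $\nabla$ and with contractions,
\[
\Lie_Yb_Z=(\Lie_YF)(\cdot,Z)+b_{[Y,Z]},\qquad Yc_Z=(\Lie_YF)_{\mu\nu}\nabla^\mu Z^\nu-(\Lie_YJ)(Z)+c_{[Y,Z]} .
\]
The bracket $[Y,Z]$ is zero or, up to sign, an element of $\Gamma$ of signature $\zeta(YZ)$. So \eqref{Zsize} gives, for $|I|=k\le1$,
\begin{equation}\label{bc}
w^{-\zeta(IZ)}|\Lie_Ib_Z|_*\les r|F|_k,\qquad w^{-\zeta(IZ)}|\Lie_Ic_Z|\les\frac r\tau|F|_k+r|J|_k .
\end{equation}
Denote $m$-contraction by a dot. As $[D_\mu,D_\nu]=iF_{\mu\nu}$ and $\nabla Z$ is constant and antisymmetric, we have for any scalar $f$
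\begin{equation}\label{basic}
\big(\Lie_Z+iA(Z)\big)Df=DD_Zf-ib_Zf,\qquad Q_Zf:=[\Box_A,D_Z]f=2i\,b_Z\cdot Df+ic_Zf .
\end{equation}
Write $J(f,g)=\Im(f\overline{Dg})$. The Leibniz rule and \eqref{basic} give
\begin{align*}
\Lie_ZJ&=J(D_Z\phi,\phi)+J(\phi,D_Z\phi)+b_Z|\phi|^2,\\
\Lie_Y\Lie_ZJ&=J(D_YD_Z\phi,\phi)+J(D_Z\phi,D_Y\phi)+J(D_Y\phi,D_Z\phi)+J(\phi,D_YD_Z\phi)\\
&\quad+b_Y\,Z|\phi|^2+b_Z\,Y|\phi|^2+(\Lie_Yb_Z)|\phi|^2,\\
(\Box_A-1)D_Z\phi&=Q_Z\phi,\\
(\Box_A-1)D_YD_Z\phi&=Q_YD_Z\phi+Q_ZD_Y\phi+2i(\Lie_Yb_Z)\cdot D\phi+i(Yc_Z)\phi+2(b_Y\cdot b_Z)\phi .
\end{align*}
Now bound each term by the product of the $*$-norms of its factors. The terms $J(\phi,D_I\phi)$, including $J$ itself, contribute $|\phi||\phi|_2'$. In all other terms use \eqref{bc} together with $|\phi|_k'\les\tau^{-1}|\phi|_{k+1}$ for $k=0,1$, which follows from \eqref{gain}.
\end{proof}

\section{Proof of the main theorem}

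\subsection{Bootstrap argument}

We work on the compact regions
\[
\cT=\{0\le s\le s_*,\quad s+\log R\le y\le y_*-s\},\qquad y_*\ge2s_*+1+\log R,
\]
which exhaust the exterior. No constant will depend on $s_*$ or $y_*$. Each slice $\cC_s$ of $\cT$ has length at least $1$ in $y$, so it is a union of \emph{unit pieces} $\{s\}\times[y_0,y_0+1]\times\Sp$. On a unit piece, each of $w,\tau,r$ varies by the factor $e$.

Let $\Psi$ range over the fields $D_I\phi$ and $\Lie_I\tF$ with $|I|\le2$. Give them the nonnegative exponents
\[
\kappa(D_I\phi)=\tfrac{\ga-1}2-\zeta(I),\qquad \kappa(\Lie_I\tF)=-\zeta(I),
\]
and put
\[
N=\sum_\Psi w^{\kappa(\Psi)}N[\Psi],\qquad \Err=\sum_\Psi w^{\kappa(\Psi)}\Err[\Psi],\qquad \N(s)=\sup_{\cU}\int_\cU N^2dyd\om ,
\]
where $\cU$ ranges over the unit pieces of $\cC_s$. By the definitions and \eqref{W},
\begin{equation}\label{coer}
W\big(|\phi|_2+|\phi|_2'+|\tF|_2\big)\les N .
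\end{equation}
Our only bootstrap assumption is that a smooth solution exists on $\cT\cap\{s\le s_1\}$ and that
\begin{equation}\label{BA}
\N(s)\le1\qquad\text{for }0\le s\le s_1 .
\end{equation}
The data enter through the quantity
\[
\I=\sum_\Psi\ \sup_{\la\ge R}\ \la^{2\kappa(\Psi)}\int_{\cC_0\cap\{r\ge\la\}}N[\Psi]^2dyd\om ,
\]
in which time derivatives are computed from the equations. Note that $\N(0)\les\I$.

\begin{lem}\label{data}
For admissible data with $\E\le1$ we have $\I\les\E$.
\end{lem}
\begin{proof}
Everything is evaluated at $t=0$. Let $\Theta=\sum_{l\le3}|\bar D^l\phi_0|+\sum_{l\le2}|\bar D^l\phi_1|$. For $\la\ge R$,
\begin{equation}\label{Theta}
\int_{r\ge\la}\Theta^2dx\les\E\la^{-\ga-4}.
\end{equation}
Only the term $\bar D\phi_1$ is not bounded directly by $\E_{2,\ga}$ or $\M$. For this term, note that a line parallel to the $x_j$-axis meets $\{r\ge\la\}$ in a line or two half-lines. On each of them we gauge away $A_j$ and use $\|g'\|_{L^2}\les\|g\|_{L^2}+\|g''\|_{L^2}$.

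Apply Lemma \ref{sob}(1) on $\{r\ge\la\}$ to $g_k=\sum_{l\le k+1}|\bar D^l\phi_0|+\sum_{l\le k}|\bar D^l\phi_1|$, using Kato's inequality $|\pa_j|f||\le|D_jf|$. Apply it also to $g_k=\sum_{l\le k}|\bar\nabla^l\tF|$. This gives
\[
|\phi|+|D\phi|\les r^{-2},\qquad |F|+|J|\les1 .
\]

Next we eliminate time derivatives. Reordering two covariant derivatives of $\phi$ costs $O(|F||\phi|)$, and reordering three costs $O(|F||D\phi|+|\nabla F||\phi|)$. Also $D_0^2\phi=\sum_jD_j^2\phi-\phi$. Hence $|D^2\phi|\les\Theta$, and so $|J|+|\nabla J|\les r^{-2}\Theta$. Maxwell's equations express $\pa_t\tF$ as a constant linear combination of the components of $\bar\nabla\tF$ and $J$. Therefore
\[
|\nabla^l\tF|\les|\bar\nabla^l\tF|+r^{-2}\Theta\quad(l\le2),\qquad |D^3\phi|\les\Theta+|\nabla F||\phi|\les\Theta+r^{-2}|\bar\nabla\tF| .
\]
Together with \eqref{Theta}, this yields
\begin{equation}\label{alld}
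\sum_{l\le3}\int_{r\ge\la}|D^l\phi|^2dx\les\E\la^{-\ga-4},\qquad \sum_{l\le2}\int_{r\ge R}r^{\ga+2l}|\nabla^l\tF|^2dx\les\E .
\end{equation}

At $t=0$ we have $w=\tau=r$, $|\cdot|_*=|\cdot|$ and $dyd\om=r^{-3}dx$. The coefficients of $Z\in\Gamma$ are homogeneous polynomials of degree $1+\zeta(Z)$. So for $|I|\le2$,
\begin{align*}
N[D_I\phi]^2dyd\om&\les r^{5+2\zeta(I)}\sum_{l\le3}|D^l\phi|^2dx,\\
N[\Lie_I\tF]^2dyd\om&\les r^{2\zeta(I)}\sum_{l\le2}r^{\ga+2l}|\nabla^l\tF|^2dx .
\end{align*}
Integrate over $\{r\ge\la\}$ and use \eqref{alld}. In the first line we sum over dyadic shells, which is possible because $1-\ga+2\zeta(I)<0$. In both cases the result is $\les\E\la^{-2\kappa(\Psi)}$.
\end{proof}

\subsection{Decay estimates for the scalar and Maxwell fields}

\begin{prop}\label{decay}
On $\cC_s$ we have, for every $\ep>0$,
\[
W^2|\phi|^2+N[\tF]^2\les\N(s),\qquad W^2|\phi|_1^2\les\tau r^\ep\N(s).
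\]
\end{prop}
\begin{proof}
We apply Lemma \ref{sob} on a unit piece, with $\pa=(\pa_y,\pa_\om)$. By Kato's inequality,
\[
|\pa_y|f||\le|D_Sf|\le\tau|Df|_*,\qquad |\pa_\om|f||\le r|\sD f|\le r|Df|_* .
\]
Moreover $|D_Sf|+r|\sD f|\les|f|_1$ by \eqref{KS} and \eqref{gain}. Hence $g_k=W|\phi|_k$ satisfies $g_k+|\pa g_k|\les g_{k+1}$, and \eqref{coer} gives
\[
g_2+\tau^{-1}|\pa_yg_2|+r^{-1}|\pa g_2|\les N .
\]
The two parts of Lemma \ref{sob}, with $a=\min\tau$ and $b=\min r$, give the two bounds for $\phi$.

For the Maxwell field take $g_k=\sum_{|I|\le k}w^{-\zeta(I)}N[\Lie_I\tF]$, so that $g_2\le N$. Lemma \ref{sob}(1) applies once we know that each null component $\theta\in\{\alpha,\ab,\rho,\sigma\}$ of a $2$-form $G$ satisfies
\[
\big|\pa|\theta[G]|\big|\les|\theta[G]|+\sum_{Z\in\Gamma}w^{-\zeta(Z)}|\theta[\Lie_ZG]| .
\]
For $\pa_\om$ this holds because rotations preserve $L$, $\Lb$ and the oriented round spheres, so that $\Lie_{\Omega_{ij}}\theta[G]=\theta[\Lie_{\Omega_{ij}}G]$. For $\pa_y=K-w\Lb$, choose $e_1,e_2$ with Cartesian components depending only on $\om$. The null frame is then parallel along $\pa_t$ and $\pa_r$. The map $V\mapsto\om^i\nabla_V\Omega_{0i}$ sends $L,\Lb,e_B$ to $L,-\Lb,0$. Therefore
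\[
\Lb\,\theta[G]=\theta[\Lie_{\pa_t}G]-\om^i\theta[\Lie_{\pa_i}G],\qquad K\theta[G]=\om^i\theta[\Lie_{\Omega_{0i}}G]-n\,\theta[G],
\]
with $n=1,-1,0,0$ for $\theta=\alpha,\ab,\rho,\sigma$. This proves the claim.
\end{proof}

\subsection{Energy decay estimates}

The whole nonlinear analysis is the following pointwise inequality.

\begin{prop}\label{error}
Let $\delta=\min\{\frac18,2-\ga\}$. Under the assumption \eqref{BA} we have $\Err\les r^{-\delta}N$.
\end{prop}
\begin{proof}
Use Proposition \ref{decay} with $\ep=\frac14$, together with $\tau\gtrsim r^{1/2}$, \eqref{Zsize}, \eqref{W} and \eqref{coer}. We find
\[
W|\phi|\les\min\{1,N\},\qquad W|\phi|_1\les\min\{\tau r^{-\frac18},N\},\qquad \tau r|F|_0\les1,\qquad \tau r|F|_1\les1+N .
\]
Inserting these bounds and \eqref{coer} in \eqref{Jest} gives $W^2|J|_2\les N$, hence $|J|_2\les(\tau r)^{-2}N$. So the Maxwell fields contribute to $\Err$ the amount
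\[
\tau^2r^\ga|J|_2\les r^{\ga-2}N .
\]
The scalar fields contribute at most $\tau|F|_0N$ plus $\tau W$ times the left side of \eqref{hest}. This is bounded by a constant times
\[
\big(r|F|_0+\tau r^2|F|_0^2\big)N+\big(r|F|_1+\tau r|J|_1\big)W|\phi|_1\les\frac N\tau+\frac{1+N}\tau\,W|\phi|_1\les r^{-\frac18}N .\qedhere
\]
\end{proof}

\begin{prop}\label{close}
Under the assumption \eqref{BA} we have $\N(s)\les\I$ for $s\le s_1$. Moreover, on every region $\cD_{u_1}^{v_1}\cap\{s\le s_1\}$ contained in $\cT$,
\begin{equation}\label{flux}
\Fl[\Psi]\les\I\,(u_1)_+^{-2\kappa(\Psi)} .
\end{equation}
\end{prop}
\begin{proof}
Let $s'\le s_1$, $\cD=\cD_{u_1}^{v_1}\cap\{s\le s'\}\subset\cT$ and $\la=2|u_1|$. Apply Lemma \ref{energy} to each $\Psi$, multiply by $\la^{2\kappa(\Psi)}$, and add. Since $\la\le w$ in $\cD$ and $\kappa(\Psi)\ge0$, Proposition \ref{error} gives
\begin{equation}\label{gron}
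\begin{split}
\sum_\Psi\la^{2\kappa(\Psi)}\Big(\int_{\cC_{s'}\cap\cD}N[\Psi]^2dyd\om+\Fl[\Psi]\Big)&\les\I+\iint_\cD r^{-\delta}N^2dsdyd\om\\
&\les\I+\int_0^{s'}e^{-\delta s}\N(s)\,ds .
\end{split}
\end{equation}
In the last step we used $r\ge e^y$ and $y\ge s$, and summed a geometric series over consecutive unit pieces covering $\cC_s$.

Every unit piece of $\cC_{s'}$ is the top of such a region $\cD$, and $w\approx\la$ on it. Hence
\[
\N(s')\les\I+\int_0^{s'}e^{-\delta s}\N(s)\,ds .
\]
Gronwall's lemma gives $\N(s')\les\I$, and then \eqref{gron} gives \eqref{flux}.
\end{proof}

\subsection{Improving the bootstrap assumption}

We use the following standard facts; see for instance \cite[Chapter 6]{R}. A semilinear symmetric hyperbolic system with smooth coefficients in three space dimensions is locally well posed in $H^k$ for $k\ge2$, with finite speed of propagation. On a compact domain of determinacy, its solution continues with the regularity of the data as long as it stays bounded.

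In the gauge $A_0=0$, put $\Pi=D\phi$. The Maxwell evolution equations and
\[
\pa_tA_j=F_{0j},\qquad \pa_t\phi=\Pi_0,\qquad \pa_t\Pi_0=\textstyle\sum_jD_j\Pi_j-\phi,\qquad \pa_t\Pi_j=D_j\Pi_0+iF_{0j}\phi
\]
form such a system for $U=(A,F,\phi,\Pi)$. Its speeds are at most $1$, so $s$ is an admissible time function and $\cT$ is a domain of determinacy of $\cC_0$. The constraint quantities $\Pi_j-D_j\phi$, $F_{jk}-(dA)_{jk}$ and $\pa^jF_{0j}-J_0$ are independent of $t$. They vanish in $\cT\cap\{s\le s_1\}$, because this set contains the vertical segment from each of its points down to $t=0$.

Suppose first that the data are smooth. By Lemma \ref{data} we can choose $\ep_0$, depending only on $\ga$ and $|q_0|$, so that $\N(0)\le\frac12$ and so that Proposition \ref{close} improves \eqref{BA} to $\N(s)\le\frac12$. While \eqref{BA} holds, $F$, $\phi$ and $D\phi$ are bounded by Proposition \ref{decay}, and $A$ is bounded by integration in $t$. So the solution continues. Since $\N$ is continuous, the solution exists on all of $\cT$ and Proposition \ref{close} holds with $s_1=s_*$.

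For general admissible data, mollify $A_j,E,\phi_0,\phi_1$. The resulting defect $g$ in the Gauss constraint, cut off outside a ball containing $\cC_0$, tends to $0$ in $H^1$. Correcting $E$ by $\nabla\Delta^{-1}g$ gives smooth data that satisfy the constraints on $\cC_0$ and for which $U$ converges in $H^2(\cC_0)$. The argument above used only the smallness of $\I$, with $q_0$ as a fixed parameter, and $\I$ is continuous on $H^2(\cC_0)$. So the approximate solutions exist on $\cT$ with uniform bounds. They converge by well-posedness, and the estimates pass to the limit by Fatou's lemma.

Letting $\cT$ exhaust the exterior region, we obtain a global solution. By Lemma \ref{data} and Propositions \ref{decay} and \ref{close}, it satisfies
\[
|\phi|^2\les\E r^{-3}w^{-\ga},\qquad |\phi|_1^2\les\E r^{-\frac52+\ep}w^{\frac12-\ga},\qquad N[\tF]^2\les\E .
\]
This is part (1) of Theorem \ref{main}, in view of \eqref{gain} and the fact that $F$ and $\tF$ differ only in the component $\rho$. Finally, choose $\cT\supset\cD_{u_1}^{v_1}$ and put $\la=2|u_1|\approx(u_1)_+$. Then \eqref{flux} gives
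\[
\Fl[D_I\phi]\les\E\la^{1-\ga+2\zeta(I)},\qquad \Fl[\Lie_I\tF]\les\E\la^{2\zeta(I)} .
\]
These contain the second and third estimates of part (2). The first follows as well: since $r\ge w\ge\la$ in $\cD_{u_1}^{v_1}$, its left side is at most $\la^{-1}\Fl[D_I\phi]+\la^{-\ga}\Fl[\Lie_I\tF]$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
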